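\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\Sph}{{\bf S}}
\newcommand{\B}{{\bf B}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{On the Dirichlet-to-Neumann spectrum on forms of a Euclidean domain:
short proofs\footnote{Classification AMS: 58J50, 35P15\newline
Keywords: Dirichlet-to-Neumann operator, Differential forms, Eigenvalues,
Rigidity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Raulot and Savo on the
Dirichlet-to-Neumann operator on $p$-forms. The spectrum of the unit ball is
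read off from one identity in Cartesian coordinates, with no separation of
variables and no knowledge of the Hodge spectrum of the sphere. The sharp upper
bound by the isoperimetric ratio is obtained, together with its equality case,
without the Hodge decomposition and without invoking the theorems of Alexandrov
and Serrin.
\end{abstract}


\section{Introduction}

Let $\Omega$ be a bounded connected domain in $\R^{n+1}$, $n\geq1$, with smooth
boundary $\Sigma$ and \emph{outer} unit normal $N$. The classical
Dirichlet-to-Neumann operator sends the boundary values of a harmonic function
to its normal derivative. On the unit ball its eigenvalues are $0,1,2,\dots$,
because homogeneous harmonic polynomials are eigenfunctions by Euler's identity,
and their restrictions span a dense subspace. We shall see that essentially the
same argument works for differential forms.


\subsection{The operator on forms}

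Write $J^\star$ for the restriction of forms to $\Sigma$, and $i_N$ for the
interior product with $N$, regarded as a form on $\Sigma$. The boundary values
of a form $\alpha$ are determined by $J^\star\alpha$ and $i_N\alpha$, and the
Hodge Laplacian $\Delta=d\delta+\delta d$ acts as $-\sum_j\partial_j^2$ on each
coefficient. Hence, by the scalar Dirichlet problem, every smooth $p$-form
$\omega$ on $\Sigma$ has a unique \emph{tangential harmonic extension}
$\widehat\omega$:
$$
\Delta\widehat\omega=0,\qquad J^\star\widehat\omega=\omega,\qquad
i_N\widehat\omega=0.
$$
Raulot and Savo \cite{RS1} defined
$$
T\omega=T^{[p]}\omega=i_Nd\widehat\omega
$$
(they use the inner normal and the opposite sign) and proved that $T$ is an
elliptic, self-adjoint, non-negative pseudo-differential operator of order one.
Thus $T$ has an orthonormal basis of smooth eigenforms, with eigenvalues
$0\leq\nu_{1,p}(\Omega)\leq\nu_{2,p}(\Omega)\leq\cdots\to\infty$, and it is
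bijective on smooth forms when $\nu_{1,p}(\Omega)>0$.

These are the only properties of $T$ that we take from the literature. Our
other tools are Green's formula, the maximum principle and the Weierstrass
approximation theorem. The statements in this introduction are the main results
of \cite{RS2}; our contribution lies in the proofs.


\subsection{The spectrum of $T^{[p]}$ on the unit ball}

Let $Z=\sum_jx_j\partial_j$. Let $P_{k,p}$ be the space of $p$-forms on
$\R^{n+1}$ whose coefficients are homogeneous polynomials of degree $k$ (the
zero space if $k<0$), and put
\begin{gather*}
H_{k,p}=\{h\in P_{k,p}:\Delta h=0,\ \delta h=0\},\\
H'_{k,p}=H_{k,p}\cap\ker d,\qquad H''_{k,p}=H_{k,p}\cap\ker i_Z,\qquad
M_{k,p}=\dim H''_{k,p}.
\end{gather*}

\begin{thm}\label{ball}
Let $\Omega=\B^{n+1}$ be the unit ball and $1\leq p\leq n$. The space of $L^2$
$p$-forms on $\Sph^n$ is the orthogonal Hilbert sum of the spaces
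$$
E'_k=J^\star H'_{k-1,p},\qquad E''_k=J^\star H''_{k,p},\qquad k=1,2,\dots,
$$
of dimensions $M_{k,p-1}$ and $M_{k,p}$. On them $T^{[p]}$ acts, respectively,
by
$$
\nu'_{k,p}=(k+p-1)\frac{n+2k+1}{n+2k-1},\qquad \nu''_{k,p}=k+p.
$$
Each $E'_k$ is non-zero and consists of exact forms. If $p<n$, each $E''_k$ is
non-zero and consists of co-exact forms. If $p=n$, then $E''_1$ is spanned by
the volume form of $\Sph^n$ and $E''_k=0$ for $k\geq2$.
\end{thm}

These eigenvalues are pairwise distinct, except when $2p=n+1$. In that case
$\nu'_{k,p}=\nu''_{k,p}$, with eigenspace $E'_k\oplus E''_k$.

\begin{cor}\label{first}
For $1\leq p\leq n$ one has
$\nu_{1,p}(\B^{n+1})=\min\{\frac{n+3}{n+1}p,\ p+1\}$. This equals $p+1$ exactly
when $p\geq(n+1)/2$.
\end{cor}

The proof in \cite{RS2} starts from the spectral resolution of the Hodge
Laplacian of $\Sph^n$, as given by Ikeda and Taniguchi \cite{IT}. It then
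computes $\Delta$ in polar coordinates and solves ordinary differential
equations in three cases, one of which is a coupled system. The same scheme is
used for related problems, most recently in \cite{AA}. We replace it by the
identity
\begin{equation}\label{main}
T(J^\star h)=J^\star\Big((k+p)h+\frac{2}{n+2k+1}\,di_Zh\Big),
\qquad h\in H_{k,p},
\end{equation}
which covers all cases at once, and by a short density argument.

The spaces $H'_{k,p}$, $H''_{k,p}$ and the facts about them in Lemma \ref{alg}
go back to \cite{IT}; see also \cite{Fo}. We prove that lemma with Fischer's
inner product, a classical device which is applied to forms in \cite{DLS}.
Koz{\l}owski \cite{Ko} solves the Dirichlet problem for general polynomial forms
on the ball by algebraic means. The extension formula behind \eqref{main} is a
particularly simple solution of this kind.


\subsection{The upper bound by the isoperimetric ratio}

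\begin{thm}\label{upper}
For every $\Omega$ as above and $1\leq p\leq n$,
$$
\nu_{1,p}(\Omega)\leq\frac{p+1}{n+1}\,\frac{\Vol(\Sigma)}{\Vol(\Omega)},
$$
with equality if and only if $\Omega$ is a ball and $p\geq(n+1)/2$.
\end{thm}

We keep the idea of \cite{RS1,RS2} of using primitives of constant forms. As in
Shi and Yu \cite{SY}, we sum over a basis of such forms instead of averaging
over a product of spheres. In those papers and in \cite{YY} the primitives come
from Hodge theory on manifolds with boundary; here they come from inverting $T$.

The main change is in the equality case. In \cite{RS2} it is settled by a
curvature computation, followed by the classification of umbilical hypersurfaces
if $p\leq n-2$ and by Alexandrov's theorem if $p=n-1$. For $p=n$ it rests on
Serrin's theorem \cite{Se}. We show instead that the harmonic extension of $N$
is a multiple of $x-x_0$, so that $\Sigma$ is a sphere. For $p<n$ this only
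requires comparing coefficients. (For functions, \cite{SY2} likewise reads off
the sphere from the eigenvalue equation.) For $p=n$ it takes one more
application of Green's formula. That step is a short derivation of the case we
need of an identity of Magnanini and Poggesi \cite{MP}, which descends from
Weinberger's proof \cite{We} of Serrin's theorem.


\section{The spectrum of the unit Euclidean ball}

Put $r=\abs x$ and $\rho=\sum_jx_jdx_j=\frac12d(r^2)$. Recall that
$d=\sum_jdx_j\wedge\partial_j$ and $\delta=-\sum_ji_{e_j}\partial_j$, where
$(e_j)$ is the standard basis. For $\alpha\in P_{k,p}$, the formulas of Cartan
and Euler give
\begin{equation}\label{cartan}
di_Z\alpha+i_Zd\alpha=(k+p)\alpha.
\end{equation}
The product rule, in the form
$\Delta(x_j\alpha)=x_j\Delta\alpha-2\partial_j\alpha$, and the anticommutation
of interior products give
\begin{gather}
\Delta(\rho\wedge\alpha)=\rho\wedge\Delta\alpha-2d\alpha,\qquad
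\Delta(r^2\alpha)=r^2\Delta\alpha-2(n+2k+1)\alpha,\label{prod}\\
\Delta i_Z\alpha=i_Z\Delta\alpha+2\delta\alpha,\qquad
\delta i_Z\alpha=-i_Z\delta\alpha.\label{contr}
\end{gather}

We need two algebraic facts, proved in Section \ref{algproof}.

\begin{lemma}\label{alg}
{\rm a)} If $k+p>0$, then $H_{k,p}=H'_{k,p}\oplus H''_{k,p}$ and
$d:H''_{k,p}\to H'_{k-1,p+1}$ is an isomorphism. In particular $H''_{0,p}=0$ for
$p\geq1$.

{\rm b)} The spaces $J^\star H_{k,p}$, $k\geq0$, span a dense subspace of the
$L^2$ $p$-forms on $\Sph^n$.
\end{lemma}


\subsection{Proof of Theorem \ref{ball} and Corollary \ref{first}}

To make a form $h$ tangential we subtract its normal part $\rho\wedge i_Zh$. A
multiple of $r^2-1$ then restores harmonicity.

\begin{prop}\label{ext}
Let $1\leq p\leq n$, $h\in H_{k,p}$ and $\beta=di_Zh/(n+2k+1)$. The tangential
harmonic extension of $J^\star h$ is
$$
\widehat h=h-\rho\wedge i_Zh+(r^2-1)\beta,
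$$
and \eqref{main} holds. Moreover $J^\star$ is injective on $H_{k,p}$.
\end{prop}

\begin{proof}
On $\Sph^n$ we have $Z=N$, $i_Z\rho=1$ and $J^\star\rho=0$, so
$J^\star\widehat h=J^\star h$ and $i_N\widehat h=0$. By \eqref{contr}, $i_Zh$ is
harmonic, hence so is $\beta\in P_{k,p}$. Then \eqref{prod} gives
$$
\Delta\widehat h=2di_Zh-2(n+2k+1)\beta=0.
$$
Next, $d\widehat h=dh+\rho\wedge(di_Zh+2\beta)$. Therefore
$T(J^\star h)=J^\star(i_Zdh+di_Zh+2\beta)$, which is \eqref{main} by
\eqref{cartan}.

If $J^\star h=0$, then $\widehat h=0$ by uniqueness, so its part of degree $k$,
namely $h-\beta$, vanishes. Thus $h$ is closed, and \eqref{cartan} gives
$h=\frac{k+p}{n+2k+1}h$. As $p\leq n$, this forces $h=0$.
\end{proof}

Now $di_Z$ vanishes on $H''_{k,p}$ and, by \eqref{cartan}, equals $k+p-1$ on
$H'_{k-1,p}$. So \eqref{main} says that $T=\nu''_{k,p}$ on $E''_k$ and
$T=\nu'_{k,p}$ on $E'_k$. By Lemma \ref{alg} these spaces span a dense subspace,
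and by the injectivity of $J^\star$ they have the stated dimensions. This
determines the spectrum; it remains to check the additional assertions.

If $h\in H'_{k-1,p}$, then $(k+p-1)h=di_Zh$, so $J^\star h$ is exact. If
$h\in H''_{k,p}$, then $(k+p)J^\star h=i_Ndh$, whose Hodge dual on $\Sph^n$ is
$\pm J^\star(\star dh)$. Since $\delta dh=0$, the $(n-p)$-form $\star dh$ is
closed on $\R^{n+1}$. If $p<n$ it is exact, so $J^\star h$ is co-exact. If $p=n$
it is a constant, homogeneous of degree $k-1$. Hence $J^\star h$ is a multiple
of the volume form, and is zero if $k\geq2$.

The remaining spaces are non-zero by Lemma \ref{alg}\,a), because
$H'_{0,n+1}\neq0$ and, for $1\leq q\leq n$,
$$
0\neq d\,{\rm Re}(x_1+ix_2)^k\wedge dx_3\wedge\dots\wedge dx_{q+1}
\in H'_{k-1,q}.
$$

Finally,
$$
\nu'_{k,p}=k+p+\frac{2p-n-1}{n+2k-1},
$$
where the last term has modulus less than $1$ and a sign independent of $k$. So
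both sequences of eigenvalues are strictly increasing, and they meet only when
$2p=n+1$. As $T$ is self-adjoint and exact forms are orthogonal to co-closed
ones, the sum in Theorem \ref{ball} is orthogonal. Taking $k=1$ gives Corollary
\ref{first}. \qed

\begin{rem}
For $n=2$ and $h=dx_1$, Proposition \ref{ext} gives the eigenvalue $5/3$ and
$$
3\widehat h=(2-2x_1^2+x_2^2+x_3^2)\,dx_1-3x_1x_2\,dx_2-3x_1x_3\,dx_3,
$$
which is dual to the extremal vector field found in \cite[Section 2.2]{RS2}.
\end{rem}


\subsection{Proof of Lemma \ref{alg}}\label{algproof}

a) Both $d$ and $i_Z$ preserve the class of harmonic co-closed forms. For $i_Z$
this is \eqref{contr}; for $d$, use $\Delta d=d\Delta$ and
$\delta d=\Delta-d\delta$. So if $h\in H_{k,p}$, then $di_Zh\in H'_{k,p}$ and
$i_Zdh\in H''_{k,p}$. Now \eqref{cartan} gives the direct sum, and shows that
$i_Z/(k+p)$ is inverse to $d:H''_{k,p}\to H'_{k-1,p+1}$.

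\smallskip

b) Declare the monomial forms $x^adx_I$ to be orthogonal, with squared norm
$a_1!\cdots a_{n+1}!$. Then $\partial_j$ is adjoint to multiplication by $x_j$,
and $i_{e_j}$ is adjoint to $dx_j\wedge{}$. Thus $-\delta$ and $-\Delta$ are
adjoint to $\rho\wedge{}$ and to multiplication by $r^2$. Taking the orthogonal
complement of their common kernel, we get
$$
P_{k,p}=H_{k,p}\oplus\big(\rho\wedge P_{k-1,p-1}+r^2P_{k-2,p}\big).
$$
Since $J^\star\rho=0$ and $r=1$ on $\Sph^n$, it follows that
$J^\star P_{k,p}=J^\star H_{k,p}+J^\star P_{k-2,p}$. By induction, the spaces
$J^\star H_{k,p}$ span the restrictions of all polynomial $p$-forms. These are
dense by the Weierstrass theorem. \qed


\section{Proof of Theorem \ref{upper}}

Put $\nu=\nu_{1,p}(\Omega)$. If $\nu=0$ the inequality is strict, so we assume
$\nu>0$; then $T$ is invertible. We use Green's formula
\begin{equation}\label{green}
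\int_\Omega\scal{d\gamma}{\sigma}
=\int_\Omega\scal{\gamma}{\delta\sigma}
+\int_\Sigma\scal{J^\star\gamma}{i_N\sigma}.
\end{equation}
The estimate below is that of \cite[Proposition 14]{RS1} for constant forms. The
first step of its proof is a standard argument, found for example in
\cite{Ka}.

\begin{prop}\label{const}
Let $\xi$ be a constant $(p+1)$-form of unit length and $\omega=T^{-1}(i_N\xi)$.
Then $d\widehat\omega=\xi$ and
$$
\nu\,\Vol(\Omega)\leq\int_\Sigma\abs{i_N\xi}^2.
$$
If equality holds, then $\nu\omega=i_N\xi$.
\end{prop}

\begin{proof}
The form $\sigma=d\widehat\omega-\xi$ is exact and satisfies $i_N\sigma=0$ and
$d\delta\sigma=d\Delta\widehat\omega=0$. Taking $\gamma=\delta\sigma$ in
\eqref{green} gives $\delta\sigma=0$. Taking for $\gamma$ a primitive of
$\sigma$ then gives $\sigma=0$.

Now apply \eqref{green} to $\widehat\omega$ and $\xi$:
$$
\nu\,\Vol(\Omega)=\nu\int_\Sigma\scal{\omega}{T\omega}
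\leq\int_\Sigma\abs{T\omega}^2=\int_\Sigma\abs{i_N\xi}^2.
$$
The inequality follows by expanding $\omega$ in eigenforms, and it is strict
unless $T\omega=\nu\omega$.
\end{proof}

Apply the proposition to the forms $\xi=dx_I$, where
$I\subset\{1,\dots,n+1\}$ has $p+1$ elements, and call the corresponding
solutions $\omega_I$. We have $\abs{i_Ndx_I}^2=\sum_{k\in I}N_k^2$, and each $k$
lies in $\binom np$ of the sets $I$. Summing over $I$ gives
$$
\binom{n+1}{p+1}\,\nu\,\Vol(\Omega)\leq\binom np\Vol(\Sigma),
$$
which is the inequality of the theorem.

\medskip

Suppose that equality holds. Then $\nu\omega_I=i_Ndx_I$ for every $I$. Let $X$
be the vector field on $\Omega$ with harmonic components and boundary values
$N$. The form $i_Xdx_I$ is the tangential harmonic extension of $i_Ndx_I$, so
$i_Xdx_I=\nu\widehat\omega_I$. By Proposition \ref{const},
\begin{equation}\label{key}
d(i_Xdx_I)=\nu\,dx_I\qquad\text{on $\Omega$, for every $I$.}
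\end{equation}
We claim that $X=\frac{\nu}{p+1}(x-x_0)$ for some point $x_0$.

\smallskip

{\bf The case $p<n$.} The left side of \eqref{key} is
$\sum_{j,k}\partial_jX_k\,dx_j\wedge i_{e_k}dx_I$. Comparing coefficients, we
find
$$
\sum_{k\in I}\partial_kX_k=\nu,\qquad\text{and}\qquad
\partial_jX_k=0\quad\text{for $k\in I$, $j\notin I$.}
$$
Given $j\neq k$, some $I$ contains $k$ but not $j$, because $p+1\leq n$. So
$\partial_jX_k=0$. Replacing $k$ by $j$ in $I$, the first equation gives
$\partial_jX_j=\partial_kX_k$. Hence $\nabla X=\frac{\nu}{p+1}\,{\rm Id}$, which
proves the claim.

\smallskip

{\bf The case $p=n$.} Here $dx_I$ is the volume form. Let $u$ solve
$\dv\nabla u=\nu$ in $\Omega$, with $u=0$ on $\Sigma$; by the maximum principle,
$u<0$ in $\Omega$. The form $i_{\nabla u}dx_I$ is harmonic and tangential, and
its differential is $\nu\,dx_I$. The same is true of $i_Xdx_I$, so their
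restrictions have the same image under $T$. Since $T$ is injective,
$X=\nabla u$. In particular $\partial u/\partial N=1$ on $\Sigma$.

Put $Y=X-\frac{\nu}{n+1}Z$ and $f=\scal XY$. As $\dv Y=0$,
$$
\int_\Sigma f=\int_\Sigma\scal NY=0,\qquad
\int_\Omega f=\int_\Omega\dv(uY)=0.
$$
Both $X$ and $Y$ have harmonic components, and $\nabla X$ differs from the
trace-free matrix $\nabla Y$ by a multiple of the identity. So
$\Delta f=-2\scal{\nabla X}{\nabla Y}=-2\abs{\nabla Y}^2$, and Green's formula
gives
$$
-2\int_\Omega u\abs{\nabla Y}^2=\int_\Omega u\,\Delta f
=-\nu\int_\Omega f+\int_\Sigma f=0.
$$
Thus $Y$ is constant, which proves the claim.

\smallskip

In both cases, since $\abs X=1$ on $\Sigma$, the closed hypersurface $\Sigma$
lies in the sphere $\abs{x-x_0}=(p+1)/\nu$. Hence $\Omega$ is a ball.

Lastly, on a ball of radius $R$ the two sides of the inequality are
$\nu_{1,p}(\B^{n+1})/R$ and $(p+1)/R$. By Corollary \ref{first}, they agree
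exactly when $p\geq(n+1)/2$. \qed


\end{document}
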